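\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Paracanonical maps]{Irregular manifolds with a non-birational
paracanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\op}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\BB}{\mathbb}
\newcommand{\alb}{\op{alb}}
\newcommand{\Alb}{\op{Alb}}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\codim}{\op{codim}}
\newcommand{\trdeg}{\op{trdeg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\begin{abstract}
Let $P$ be a general element of $\Pic^0(X)$, where $X$ is any complex
projective manifold of dimension $n$. We show that $|K_X+P|$ fails to be
birational if and only if the same happens on a general fibre $F$ of the map
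to a quotient of $\Alb(X)$ by an Abelian subvariety of dimension at most
$3\dim(F)$. For $q(X)>3n$ the failure is therefore always inherited from a
smaller dimension. If $X$ has maximal Albanese dimension and no irregular
fibration, the system is birational for $q(X)\geq 2n+2$. We also obtain,
in all dimensions, a paracanonical analogue of Xiao's bound for the
irregularity of surfaces with a canonical pencil.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a complex projective manifold of dimension $n$. This paper is
about the paracanonical map $\Phi_P$, the rational map defined by $|K_X+P|$
for a general $P\in\Pic^0(X)$. On a curve this map is birational precisely
when the genus is at least four. We ask what a large irregularity implies for
$\Phi_P$ in higher dimension.

For the canonical map itself, Xiao \cite{X} proved that a surface of general
type with $q\geq 3$ has no canonical pencil, following Beauville's work
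\cite{Be}. Cai and Viehweg \cite{CV} considered $n$-folds. Under assumptions
on the Albanese image they showed that, for large $q(X)$, a canonical pencil
comes from the Albanese map and has fibres with $p_g=1$. In other words, the
canonical map degenerates because it does so on the fibres.

For multiples of $K_X$ much more is known, at least for $X$ of general type
and of maximal Albanese dimension. The system $|3K_X|$ is birational by Chen
and Hacon \cite{CH} and by Jiang, Lahoz and Tirabassi \cite{JLT}. The system
$|2K_X|$ was studied by Barja, Lahoz, Naranjo and Pareschi \cite{BLNP}, and
Lahoz \cite{La} showed that it is birational unless the Albanese image is
fibred by subvarieties of codimension at most one in an Abelian subvariety.
For $|K_X+P|$, Barja, Pardini and Stoppino \cite{BPS} described the map
one gets after passing to \'etale covers of large degree. Our aim is a
birationality criterion for $|K_X+P|$ on $X$ itself, with no assumption on the
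Albanese map.

We write $\alb:X\to\Alb(X)$ for the Albanese map and $\op{a}(X)$ for the
dimension of its image. For an Abelian subvariety $B\subset\Alb(X)$ let
$$f_B:X\longrightarrow X_B$$
be the Stein factorization of $X\to\Alb(X)/B$. The base $X_B$ is a point only
for $B=\Alb(X)$. An empty linear system is counted as not birational.

\begin{thm}[Section \ref{nonbir}]\label{thm1}
Let $X$ be a projective manifold and let $P\in\Pic^0(X)$ be general. Then
$|K_X+P|$ is not birational if and only if there is an Abelian subvariety
$B\subset\Alb(X)$ for which the general fibre $F$ of $f_B$ satisfies:
\begin{enumerate}
\item[(i)] $\dim(F)>0$, and the linear system of $K_F+P|_F$ is not birational.
\item[(ii)] $\dim(B)\leq \dim(F)+2\dim(\alb(F))\leq 3\dim(F)$.
\end{enumerate}
\end{thm}

The content of the theorem is the bound (ii), in which the factor $3$ is best
possible (Example \ref{products}). It forces $F\neq X$ as soon as $q(X)>3n$.
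In the language used for bicanonical maps, only the standard case
occurs in this range. For instance, on a surface with $q\geq7$ the map
$\Phi_P$ is birational unless there is an irrational pencil whose general
fibre satisfies (i).

An irregular fibration is a morphism with connected fibres onto a normal
variety of dimension strictly between $0$ and $n$, whose smooth models have
maximal Albanese dimension. If $\op{a}(X)=n$ and $\Alb(X)$ is simple, there is
none.

\begin{thm}[Section \ref{nonbir}]\label{thm2}
Let $X$ be of maximal Albanese dimension and without irregular fibrations, and
let $P$ be general. Then $\Phi_P$ is generically finite if $q(X)\geq 2n+1$, and
birational if $q(X)\geq 2n+2$.
\end{thm}

In the next two statements $P$ is general, $|K_X+P|$ is assumed to be
non-empty, $Y$ is the image of $\Phi_P$, and $m=\dim(Y)$. Allowing a larger
$B$, one can describe $\Phi_P$ completely in terms of the fibres.

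\begin{thm}[Section \ref{nonbir}]\label{thm3}
There is an Abelian subvariety $B\subset\Alb(X)$ with
$\dim(B)\leq (m+2)\op{a}(X)$, such that $\Phi_P$ is birationally equivalent to
the relative map
$$X\dashrightarrow\BB P\big(f_{B*}(\omega_X\otimes P)\big).$$
\end{thm}

\begin{thm}[Section \ref{image}]\label{thm4}
Let $X\dashrightarrow Z\to Y$ be the Stein factorization of $\Phi_P$.
\begin{enumerate}
\item[(i)] One has
$$q(X)\leq \tfrac12\big(q(Y)+q(Z)\big)+2\op{a}(X)+m.$$
In particular $q(X)\leq q(Z)+3n$ and $q(X)\leq q(Y)+6n$.
\item[(ii)] If $m=1$ and $q(X)\geq 2\op{a}(X)+2$, then the pencil
$X\dashrightarrow Z$ is one of the fibrations $f_B$. Moreover
$g(Z)\geq q(X)-2\op{a}(X)+2$, and the general fibre $F$ satisfies
$h^0(\omega_F\otimes P|_F)=1$.
\item[(iii)] If $m\geq1$ and if $X\dashrightarrow Z\times\alb(X)$ is dominant,
then $q(X)\leq n+\op{a}(X)\leq 2n-1$.
\end{enumerate}
\end{thm}

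Part (ii) is the paracanonical counterpart of the theorems of Xiao and of Cai
and Viehweg, for an arbitrary Albanese image. Part (iii) answers the
paracanonical version of the question raised in the introduction of \cite{CV}.
In both parts the bound on $q(X)$ is within one of the optimal value (Example
\ref{pencils}). For $m=0$ and $\op{a}(X)=n$, part (i) is the inequality
$q(X)\leq2n$ of Hacon and Pardini \cite{HP} for manifolds with
$\chi(\omega_X)=1$.

We prove nothing about the special value $P=\mc O_X$, and Theorems \ref{thm1}
and \ref{thm2} are false for it (Example \ref{sym}). For $n\geq2$ we do not
know the best threshold for birationality in Theorem \ref{thm2}. It lies
between $n+3$ and $2n+2$.

All four results come from Theorem \ref{sep}, which bounds the size of the set
of $P$ for which two given points are not separated. That sections of twists
by elements of $\Pic^0$ generate a sheaf is the principle of continuous global
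generation of Pareschi and Popa \cite{PP}, and Pareschi \cite{Pa} studied
generation by twists taken from a subvariety. The absence of divisors in the
corresponding set for one point is the main step in \cite{BLNP} and \cite{La}.
Here we apply generic vanishing a second time, to a component of the set of bad
twists, regarded as a variety of maximal Albanese dimension in its own right.

Subvarieties are closed, reduced and irreducible. The irregularity of a
variety is that of a smooth model. The words birational and generically
finite refer to the map onto the image. The letters $B$, $B'$, $B_i$ always
denote Abelian subvarieties, and tensor products of complexes are derived.

\section{Subvarieties of Abelian varieties}\label{sub}
Let $A$ be an Abelian variety with dual $\hat A$. The normalized Poincar\'e
bundle $\mc P$ defines invertible sheaves $P_\alpha$ on $A$ for
$\alpha\in\hat A$, and $P_z$ on $\hat A$ for $z\in A$. For $B\subset A$ let
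$$p_B:A\to A/B\quad\text{and}\quad r_B:\hat A\to\hat B$$
be the projection and the restriction. The kernel $B^\perp$ of $r_B$ is the
dual of $A/B$, and $B_1^\perp\cap B_2^\perp$ is a finite union of translates of
$(B_1+B_2)^\perp$. For a coherent sheaf $\mc E$ on $A$ put
$$S^j(\mc E)=\{\alpha\in\hat A;\ H^j(A,\mc E\otimes P_\alpha)\neq0\}.$$
We need the following known results.

\begin{prop}[Koll\'ar; Green and Lazarsfeld, Simpson, Hacon]\label{known}
Let $g:M\to A$ be a morphism from a projective manifold. Let $L$ be an
invertible sheaf on $M$ with $L\sim_{\BB Q}\Delta$, where $\Delta$ has simple
normal crossing support and rational coefficients in $[0,1)$.
\begin{enumerate}
\item[(i)] For $Q\in\Pic^0(M)$ and $j\geq0$ the sheaf
$R^jg_*(\omega_M\otimes L\otimes Q)$ is torsion free on $g(M)$. Its tensor
product with an ample invertible sheaf has no higher cohomology.
\item[(ii)] Each irreducible component of $S^j(g_*(\omega_M\otimes L))$ is of
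the form $\tau+B^\perp$, where $\tau$ is a torsion point and
$$\dim g(M)-\dim p_B(g(M))\geq j.$$
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is \cite{K2}, Corollary 10.15. We recall how (ii) is obtained. By the
cyclic covering construction (\cite{EV}, \S3) it is enough to treat a direct
factor $\mc E$ of $g_*\omega_M$. By \cite{K1}, Theorem 3.1, $\mc E$ is a direct
factor of $Rg_*\omega_M$. By semicontinuity a component of $S^j(\mc E)$ is then
a component of $\{\alpha;\ h^j(\omega_M\otimes g^*P_\alpha)\geq c\}$ for some
$c$. So it has the form $\tau+B^\perp$ with $\tau$ torsion, by \cite{GL} and
\cite{Si}. Replacing $M$ by an \'etale cover and $\mc E$ by
$\mc E\otimes P_\tau$, we may assume $\tau=0$.

By \cite{K1}, Theorem 3.4, $R^ip_{B*}\mc E$ is a direct factor of
$R^i(p_B\circ g)_*\omega_M$. It is thus torsion free on $p_B(g(M))$, and its
twist by a general element of $B^\perp$ has no higher cohomology \cite{H1}. The
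Leray spectral sequence gives $R^jp_{B*}\mc E\neq0$. Hence the general fibre of
$p_B$ on $g(M)$ has dimension at least $j$.
\end{proof}

Fix a subvariety $V\subset A$, and write $V_B=p_B(V)$ and
$$e(B)=\dim(V)-\dim(V_B).$$
Let $t(B)$ be the largest $t$ for which there is a chain
$$0=B_0\subset B_1\subset\dots\subset B_t\subset B\quad\text{with}\quad
e(B_0)<e(B_1)<\dots<e(B_t).$$
Both functions increase with $B$, and $t(B)\leq e(B)$. For $B\subset B'$ the
invariants of $B'/B$ are taken with respect to $V_B\subset A/B$. One has
\begin{equation}\label{add}
e(B')=e(B)+e(B'/B)\quad\text{and}\quad t(B')\geq t(B)+t(B'/B).
\end{equation}
We call $B$ \emph{essential} if $e(B')<e(B)$ for all $B'\subsetneq B$. Every
$B$ contains an essential Abelian subvariety with the same value of $e$.

\begin{lem}\label{ess}
Let $B_1$ be essential. For every $B$ the image $(B+B_1)/B$ is essential with
respect to $V_B$. If $B$ is essential, so is $B+B_1$.
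\end{lem}
\begin{proof}
Both claims follow once we show that any $B'\subset B+B_1$ with
$e(B')=e(B+B_1)$ contains $B_1$. Choose a smooth point $v\in V$ at which the
countably many projections from $V$ to quotients of $A$ have their generic
rank. For every Abelian subvariety $B''$ the space
$T_{B''}=T_vV\cap\op{Lie}(B'')$ has dimension $e(B'')$. So
$T_{B'}=T_{B+B_1}\supset T_{B_1}$. The identity component of $B_1\cap B'$
therefore has the same value of $e$ as $B_1$, and must be $B_1$.
\end{proof}

We call a point $x\in V$ \emph{good} if
$$\dim\big(V\cap(x+\tau+B)\big)\leq e(B)$$
for all $B$ and all torsion points $\tau\in A$. The fibres of $V\to V_B$ of
dimension larger than $e(B)$ lie over a closed subset of dimension smaller than
$\dim(V_B)$. So each pair $(B,\tau)$ excludes only a proper closed subset of
$V$, and a very general point is good.

The next lemma concerns the dual Abelian variety. Let $W\subset\hat A$ be a
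subvariety of dimension $w$, and let $\iota:M\to W$ be a projective
desingularization. Let $D_0$ and $D_\infty$ be effective divisors on $M$,
possibly zero, without common component, such that $D_0+D_\infty$ has simple
normal crossing support and
\begin{equation}\label{div}
\mc O_M(D_0-D_\infty)\simeq\iota^*P_u\quad\text{for some }u\in A.
\end{equation}
Put $D=(D_0)_{\op{red}}$, $\mc N=\omega_M(D)$ and
$\pi_B=r_B\circ\iota:M\to\hat B$.

\begin{lem}\label{loci}
For all $B$ and $j$ the set
$$\Sigma^j_B=\{z\in A;\ R^j\pi_{B*}(\mc N\otimes\iota^*P_z)\neq0\}$$
is a finite union of sets $\tau+B'$, where $\tau$ is a torsion point,
$B\subset B'$, and
$$\dim r_{B'}(W)\leq w-j.$$
\end{lem}
\begin{proof}
Let $N$ be larger than all multiplicities of $D_0+D_\infty$, and let $v\in A$
satisfy $Nv=u$. Then
$$L=\mc O_M(D)\otimes\iota^*P_{-v}\ \sim_{\BB Q}\
\Delta=D-\tfrac1ND_0+\tfrac1ND_\infty$$
satisfies the assumption of \ref{known}, and
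$\mc N\otimes\iota^*P_z=\omega_M\otimes L\otimes\iota^*P_{z+v}$.
Let $H$ be the $(\dim(B)+1)$-st power of a very ample sheaf on $\hat B$. Adding
to $\Delta$ one half of a general member of $|\pi_B^*H^2|$, one sees that
\ref{known} applies to $L\otimes\pi_B^*H$ as well.

By \ref{known}, (i), and Castelnuovo--Mumford regularity, the sheaves
$R^j\pi_{B*}(\mc N\otimes\iota^*P_z)\otimes H$ have no higher cohomology and
are globally generated. So $z\in\Sigma_B^j$ if and only if
$H^j(M,\mc N\otimes\pi_B^*H\otimes\iota^*P_z)\neq0$. The higher direct images
of $\omega_M\otimes L\otimes\pi_B^*H$ under $\iota$ are torsion free on $W$,
hence zero. Thus
$$\Sigma^j_B+v=S^j\big(\iota_*(\omega_M\otimes L\otimes\pi_B^*H)\big)
\subset A.$$
Apply \ref{known}, (ii), with the roles of $A$ and $\hat A$ exchanged. Each
component of $\Sigma^j_B$ is of the form $z+B'$, where
$w-\dim r_{B'}(W)\geq j$ and $z+v$ is torsion in $A/B'$.

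This holds for every choice of $N$ and $v$. Taking $v'$ with $2Nv'=u$, we find
that $z+v'$ and $z+2v'$ are both torsion in $A/B'$. So is $z$, and $z+B'$
contains a torsion point. Finally, for $b\in B$ the sheaf $P_b$ is a pull-back
from $\hat B$. By the projection formula $\Sigma^j_B$ is invariant under $B$,
and $B\subset B'$.
\end{proof}

\section{Separation of points}\label{points}
We keep $V\subset A$. Call a coherent sheaf $\mc F$ on $A$ \emph{admissible} if
its support lies in $V$, and if $\bigcup_{j>0}S^j(\mc F)$ is contained in a
finite union $S$ of translates of subvarieties $B^\perp$ with $B\neq0$
essential. We write $\BB C_x$ for the skyscraper sheaf at $x$.

\begin{thm}\label{sep}
Let $\mc F$ be admissible, let $x,y\in V$ be good points, possibly equal, and
let $\mc F\to\mc Q$ be a surjection onto $\mc Q=\BB C_x$ or onto
$\mc Q=\BB C_x\oplus\BB C_y$. Let $W\subset\hat A$ be a subvariety with
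\begin{equation}\label{big}
\dim r_B(W)>e(B)+t(B)\quad\text{for all $B$ with $e(B)>0$.}
\end{equation}
Then $H^0(\mc F\otimes P_\alpha)\to H^0(\mc Q\otimes P_\alpha)$ is surjective
for general $\alpha\in W$.
\end{thm}

After a translation we assume $x=0$. Let $\iota:M\to W$, $D$ and $\mc N$ be as
in Lemma \ref{loci}, and let $\mc P_M$ be the pull-back of $\mc P$ to
$A\times M$. For a coherent sheaf $\mc E$ on $A$ put
$$\mc C(\mc E)=R\op{pr}_{2*}(\op{pr}_1^*\mc E\otimes\mc P_M).$$
The proof of \ref{sep} rests on two vanishing statements, in which we assume
(\ref{big}).

\begin{lem}\label{van}
Let $\mc E$ be any coherent sheaf with support in $V$.
\begin{enumerate}
\item[(i)] $H^i(M,\mc C(\mc E)\otimes\mc N)=0$ for $i>w$. If $D\neq0$, the same
holds for $i=w$.
\item[(ii)] If $e(B)>0$ and $\gamma\in\hat B$, then
$$H^i(M,L\pi_B^*\BB C_\gamma\otimes\mc C(\mc E)\otimes\mc N)=0
\quad\text{for } i\geq w-t(B).$$
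\end{enumerate}
\end{lem}
\begin{proof}
We treat both parts together, taking $B=0$ in (i). Write
$\mc T=L\pi_B^*\BB C_\gamma$, which is $\mc O_M$ for $B=0$, and
$$\mc M=R\op{pr}_{1*}\big(\op{pr}_2^*(\mc T\otimes\mc N)\otimes\mc P_M\big).$$
By the projection formula the group in question is
$H^i(A,\mc E\otimes\mc M)$. By base change the derived fibre of $\mc M$ at
$z\in A$ is
$$R\Gamma(M,\mc T\otimes\mc N\otimes\iota^*P_z)=
\BB C_\gamma\otimes R\pi_{B*}(\mc N\otimes\iota^*P_z).$$
If $z\notin\bigcup_{j\geq l}\Sigma^j_B$, this complex has no cohomology in
degrees $\geq l$. Near such a point $\mc M$ is represented by a complex of free
modules in degrees $<l$. Hence the cohomology sheaf
$\mc H^l(\mc E\otimes\mc M)$ has its support in
$V\cap\bigcup_{j\geq l}\Sigma^j_B$.

Suppose that $H^i(A,\mc E\otimes\mc M)\neq0$. Then
$H^{i-l}(A,\mc H^l(\mc E\otimes\mc M))\neq0$ for some $l$. So there are
$j\geq l$ and a component $\tau+B'$ of $\Sigma^j_B$ with
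$$i-l\leq\dim\big(V\cap(\tau+B')\big)\leq e(B'),$$
where we used that $\tau$ is torsion and that $0$ is a good point. By
\ref{loci},
$$i\leq j+e(B')\leq w-\dim r_{B'}(W)+e(B').$$
If $e(B')>0$, then (\ref{big}) gives $i<w-t(B')\leq w-t(B)$. As $B\subset B'$,
this proves (ii). In (i) there remains the case $e(B')=0$, in which $i\leq j$.
Now $\Sigma^j_0$ is empty for $j>w$. If $D\neq0$, then $\Sigma^w_0$ is empty as
well, since $H^w(M,\mc N\otimes\iota^*P_z)$ is dual to
$H^0(M,\mc O_M(-D)\otimes\iota^*P_{-z})=0$.
\end{proof}

Let $S$ be as in the definition of admissibility, and put
$U=M\setminus\iota^{-1}(S)$. By (\ref{big}) the open set $U$ is not empty. On
$U$ the complex $\mc C(\mc F)$ is a locally free sheaf $\mc G$, with fibres
$H^0(\mc F\otimes P_\alpha)$. The complement of $U$ may well contain divisors.
Nevertheless one has the following extension property.

\begin{lem}\label{ext}
The restriction map
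$$\Hom(\mc C(\mc F),\mc O_M(-D))\longrightarrow\Hom(\mc G,\mc O_U(-D))$$
is bijective.
\end{lem}
\begin{proof}
Let $\mc D=R\mc Hom(\mc C(\mc F),\mc O_M(-D))$. For a closed set
$S'\subset\hat A$ write $H^j_{S'}$ for the $j$-th cohomology of $\mc D$ with
support in $\iota^{-1}(S')$. It suffices to show that $H^0_S=H^1_S=0$. This is
the case $s=1$ of the following assertion.
\begin{enumerate}
\item[($*$)] Let $s\geq1$, and let $S'$ be a finite union of translates of
subvarieties $B^\perp$, with $B$ essential and $t(B)\geq s$. Then $H^j_{S'}=0$
for $j\leq s$.
\end{enumerate}
Consider first a single translate $S'=r_B^{-1}(\gamma)$. By Serre duality the
group
$$\Ext^j(\BB C_\gamma,R\pi_{B*}\mc D)=\Ext^j(L\pi_B^*\BB C_\gamma,\mc D)$$
is dual to $H^{w-j}(M,L\pi_B^*\BB C_\gamma\otimes\mc C(\mc F)\otimes\mc N)$. By
\ref{van}, (ii), it vanishes for $j\leq t(B)$. By induction on the length, one
may replace $\BB C_\gamma$ by $\mc O_{\hat B}/\mathfrak m_\gamma^N$. So
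$$H^j_{S'}=\varinjlim_N\ \Ext^j(\mc O_{\hat B}/\mathfrak m_\gamma^N,
R\pi_{B*}\mc D)=0\quad\text{for } j\leq t(B).$$

In general we use descending induction on $s$, starting from $s>\dim(V)$ where
$S'$ is empty, and for fixed $s$ induction on the number of translates. Write
$S'=S_1\cup\dots\cup S_r$, where $S_i$ is a translate of $B_i^\perp$ and no
$S_i$ contains another one. Put $S''=S_2\cup\dots\cup S_r$. If $S_1$ meets
$S_i$ for some $i\geq2$, then $B_i\not\subset B_1$, because otherwise
$S_1\subset S_i$. By \ref{ess} the sum $B_1+B_i$ is essential. Hence
$e(B_1+B_i)>e(B_1)$ and $t(B_1+B_i)\geq s+1$. Thus ($*$) applies to
$S_1\cap S''$ with $s+1$ in place of $s$. For $j\leq s$ the outer terms of the
Mayer--Vietoris sequence
$$H^j_{S_1}\oplus H^j_{S''}\longrightarrow H^j_{S'}\longrightarrow
H^{j+1}_{S_1\cap S''}$$
are therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
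Start with any desingularization $M$ and with $D_0=D_\infty=0$. Applying
\ref{van}, (i), to the kernel of $\mc F\to\mc Q$, one finds that
$$H^w(M,\mc C(\mc F)\otimes\omega_M)\longrightarrow
H^w(M,\mc C(\mc Q)\otimes\omega_M)$$
is surjective. By Serre duality and \ref{ext},
\begin{equation}\label{inj}
\Hom(\mc C(\mc Q),\mc O_M)\longrightarrow\Hom(\mc G,\mc O_U)
\quad\text{is injective.}
\end{equation}
For $\mc Q=\BB C_x$ one has $\mc C(\mc Q)=\mc O_M$, and (\ref{inj}) says that
the evaluation $\epsilon_x:\mc G\to\mc O_U$ is not zero. This is the theorem
for one point.

For $\mc Q=\BB C_x\oplus\BB C_y$ one has
$\mc C(\mc Q)=\mc O_M\oplus\iota^*P_y$. By the case just treated, both
evaluations
$$\epsilon_x:\mc G\to\mc O_U\quad\text{and}\quad
\epsilon_y:\mc G\to\iota^*P_y|_U$$
are non-zero. If the theorem fails, they are linearly dependent at every point
of $U$. Then $\epsilon_x=\lambda\epsilon_y$ for a non-zero rational section
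$\lambda$ of $\iota^*P_{-y}$. Blowing up $M$, we may assume that the divisors
$D_0$ and $D_\infty$ of zeros and poles of $\lambda$ are as in (\ref{div}),
with $u=-y$.

If $D_0=0$, then $D_\infty$ is numerically trivial, hence zero. In this case
$(1,-\lambda)$ is a non-zero element of the kernel in (\ref{inj}), which is
impossible.

If $D_0\neq0$, then $\epsilon_x=\lambda\epsilon_y$ vanishes along $D\cap U$,
and so it is a non-zero element of $\Hom(\mc G,\mc O_U(-D))$. By \ref{ext} and
Serre duality this space is dual to $H^w(M,\mc C(\mc F)\otimes\mc N)$, which is
zero by \ref{van}, (i). This is again a contradiction.
\end{proof}

\begin{exa}\label{martens}
The strict inequality in (\ref{big}) is needed. Let $C$ be a curve of genus
$g>n$ with simple Jacobian $A$, and let $\mc F$ be the direct image of the
canonical sheaf of the symmetric product $C^{(n)}$. Here $e(A)=n$, $t(A)=1$,
and
$$H^0(\mc F\otimes P_\alpha)=\textstyle\bigwedge^nH^0(C,\omega_C\otimes
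P_\alpha).$$
Let $E$ be a very general effective divisor of degree $n+1$, and let $x$ and
$y$ correspond to two different subdivisors of degree $n$. The points $\alpha$
with $h^0(\mc O_C(E)\otimes P_{-\alpha})\neq0$ form a subvariety $W$ of
dimension $n+1$. For $0\neq\alpha\in W$ the divisor $E$ imposes at most $n$
conditions on the sections of $\omega_C\otimes P_\alpha$. So the evaluations at
$x$ and at $y$ are dependent.
\end{exa}

\section{$\Phi_P$ is not birational}\label{nonbir}
From now on $A=\Alb(X)$, $V=\alb(X)$ and $\mc F=\alb_*\omega_X$. A general
fibre $F$ of $f_B$ satisfies
\begin{equation}\label{fibre}
\dim(\alb(F))=e(B)\quad\text{and}\quad\dim(F)=n-\op{a}(X)+e(B).
\end{equation}

It is convenient to work with generic points. Choose a countable algebraically
closed field $k\subset\BB C$ over which $X$, $\alb$, $\mc P$ and all Abelian
subvarieties of $A$ are defined. The torsion points are defined over $k$, and a
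point of $V_B$ which is generic over $k$ is good. Let $\alpha\in\hat A$ be
generic over $k$, and let $P=\alb^*P_\alpha$. It is enough to prove the theorems
for this $P$. In fact, once $B$ is found, the maps in their statements form
algebraic families over a dense open subset of $\hat A$. After shrinking this
subset, the dimensions, degrees and irregularities involved are constant.

\begin{lem}\label{quot}
For every $B$ the sheaf $\mc F_B=p_{B*}(\mc F\otimes P_\alpha)$ on $A/B$ is
admissible with respect to $V_B$.
\end{lem}
\begin{proof}
Let $H$ be very ample on $A/B$ and defined over $k$. For $j>0$ and $N>0$ the
set $S^j(\mc F\otimes p_B^*H^N)$ is a proper closed subset of $\hat A$, by
\ref{known}, (ii). Being defined over $k$, it does not contain $\alpha$. Taking
$N$ large, one finds $R^jp_{B*}(\mc F\otimes P_\alpha)=0$ for $j>0$. Hence
$$S^j(\mc F_B)=(S^j(\mc F)-\alpha)\cap B^\perp.$$
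By \ref{known}, (ii), $\bigcup_{j>0}S^j(\mc F)$ is contained in finitely many
torsion translates $\tau_i+B_i^\perp$ with $e(B_i)>0$. Making $B_i$ smaller, we
may assume it to be essential. If $B_i\subset B$, then
$\tau_i-\alpha+B_i^\perp$ does not meet $B^\perp$, since
$\alpha\notin\tau_i+B_i^\perp$. Otherwise the intersection is a finite union of
translates of $(B+B_i)^\perp$, and $(B+B_i)/B$ is non-zero and essential by
\ref{ess}.
\end{proof}

\begin{cor}\label{empty}
If $|K_X+P|=\emptyset$, then there is some $B$ with $\dim(B)\leq e(B)+t(B)$,
such that $h^0(\omega_F\otimes P|_F)=0$ for the general fibre $F$ of $f_B$. In
particular $\dim(F)>0$.
\end{cor}
\begin{proof}
Choose $B$ maximal with $\dim(B)\leq e(B)+t(B)$. By (\ref{add}) the variety
$W=B^\perp$ satisfies (\ref{big}) with respect to $V_B$. Suppose that
$h^0(\omega_F\otimes P|_F)\neq0$. Then $\mc F_B$ surjects onto the skyscraper
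sheaf at a good point. By \ref{sep} one has $H^0(\mc F\otimes P_\beta)\neq0$ for
general $\beta\in\alpha+B^\perp$. By semicontinuity the same holds for
$\beta=\alpha$, contrary to the assumption.
\end{proof}

Assume now that $|K_X+P|\neq\emptyset$. Let $X^\circ\subset X$ be a dense open
subset, defined over $k(\alpha)$, which contains no base point and on which
$\Phi_P$ is a smooth morphism to the smooth locus of $Y$. Each irreducible
component $\Gamma$ of $X^\circ\times_YX^\circ$ has dimension $2n-m$ and
dominates both factors. Let $(x,y)\in\Gamma$ be generic over the algebraic
closure of $k(\alpha)$. Let $W\subset\hat A$ be the locus of $\alpha$ over the
algebraic closure of $k(x,y)$, that is, the smallest subvariety defined over
this field which contains $\alpha$. From
$\trdeg_kk(\alpha,x,y)=q(X)+2n-m$ one gets
\begin{equation}\label{codim}
\codim(W)=\trdeg_kk(x,y)-2n+m\leq m.
\end{equation}
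We say that $\Gamma$ \emph{comes from} $f_B$ if $x$ and $y$ lie on the same
fibre $F$ of $f_B$ and have the same image under the map defined by
$\omega_F\otimes P|_F$.

\begin{lem}\label{crit}
Assume that for all $B'\supset B$ with $e(B'/B)>0$ one has
$$\dim r_{B'}(W)-\dim r_B(W)>e(B'/B)+t(B'/B).$$
Then $\Gamma$ comes from $f_B$.
\end{lem}
\begin{proof}
Let $W'$ be the locus of $\alpha$ over the algebraic closure of
$k(x,y,r_B(\alpha))$. Then $W'\subset\alpha+B^\perp$, and by additivity of
transcendence degrees
$$\dim r_{B'}(W')=\dim r_{B'}(W)-\dim r_B(W)\quad\text{for }B'\supset B.$$
So $W'-\alpha\subset B^\perp$ satisfies (\ref{big}) with respect to $V_B$.

The images $\bar x,\bar y\in V_B$ of $x$ and $y$ are good points. Evaluation at
$x$ and at $y$ defines a map
$$\epsilon:\mc F_B\longrightarrow\BB C_{\bar x}\oplus\BB C_{\bar y}.$$
Both of its components are surjective, as $x$ and $y$ are not base points.

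Suppose that $\epsilon$ is surjective. By \ref{quot} and \ref{sep} the sections
of $\omega_X\otimes\alb^*P_\beta$ take independent values at $x$ and $y$, for
general $\beta\in W'$. The points $\beta\notin\bigcup_{j>0}S^j(\mc F)$ with this
property form an open subset of $\hat A$, defined over $k(x,y)$. Since
$\alpha\notin\bigcup_{j>0}S^j(\mc F)$, this open set meets $W'$, and so it
contains the generic point $\alpha$ of $W'$. This contradicts
$\Phi_P(x)=\Phi_P(y)$.

Thus $\epsilon$ is not surjective. This means that $\bar x=\bar y$, and that the
two evaluations are proportional on $\mc F_B\otimes\BB C_{\bar x}$. As $\bar x$
is generic over $k(\alpha)$, this space is the direct sum of the groups
$H^0(F,\omega_F\otimes P|_F)$, where $F$ runs through the connected components
of the fibre of $X\to V_B$ over $\bar x$. The lemma follows.
\end{proof}

\begin{prop}\label{pair}
Each component $\Gamma$ comes from a fibration $f_B$ with $\dim(V_B)\leq m$ and
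$$\dim(B)\leq 2e(B)+t(B)+m-\op{a}(X)\leq 2\op{a}(X)+m.$$
\end{prop}
\begin{proof}
Choose $B$ maximal among the Abelian subvarieties with
$$\dim r_B(W)\leq e(B)+t(B),$$
a condition satisfied by $0$. By (\ref{add}) the assumption of \ref{crit}
holds, and $\Gamma$ comes from $f_B$. In particular $x$ and $y$ have the same
image in $V_B$, and $\trdeg_kk(x,y)\leq 2n-\dim(V_B)$. By (\ref{codim}),
$$0\leq\dim(B)-\dim r_B(W)\leq\codim(W)\leq m-\dim(V_B).$$
It remains to substitute $\dim(V_B)=\op{a}(X)-e(B)$, and to recall that
$t(B)\leq e(B)\leq\op{a}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The restriction of $|K_X+P|$ to a general fibre $F$ of $f_B$ is a subsystem of
the system of $K_F+P|_F$. So (i) implies that $|K_X+P|$ is not birational.

For the converse, the case of an empty system is covered by \ref{empty} and
(\ref{fibre}). Otherwise there is a component $\Gamma$ different from the
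diagonal. Take $B$ as in \ref{pair}. Then $x$ and $y$ are two distinct points
of a general fibre $F$, each of them generic, with the same image under the map
defined by $\omega_F\otimes P|_F$. This gives (i). By \ref{pair} and
(\ref{fibre}),
\[
\dim(B)\leq3e(B)+n-\op{a}(X)=\dim(F)+2\dim(\alb(F)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $V$ generates $A$, one has $\dim(V_B)>0$ for $B\neq A$. As $f_B$ is not an
irregular fibration, $e(B)=0$ for all such $B$. So $t(A)=1$, and the general
fibre of $f_B$ has positive dimension only for $B=A$. If $|K_X+P|$ is empty,
\ref{empty} gives $q(X)\leq n+1$. If it is neither empty nor birational,
\ref{pair}, applied to a component different from the diagonal, gives
$$q(X)\leq n+1+m.$$
Hence $q(X)\leq 2n+1$, and $q(X)\leq 2n$ if $m<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $B$ maximal with $\dim(B)\leq(m+2)e(B)$, and let $\Gamma$ be any
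component. For $B'\supset B$ with $e=e(B'/B)>0$, the bound (\ref{codim}) yields
\begin{align*}
\dim r_{B'}(W)-\dim r_B(W)&\geq\dim(B')-m-\dim(B)\\
&>(m+2)e-m\geq2e.
\end{align*}
By \ref{crit} every component comes from $f_B$. So the relative map is constant
on the general fibres of $\Phi_P$, and it factors through $\Phi_P$. On the other
hand $\Phi_P$ always factors through the relative map.
\end{proof}

The degree of the canonical map of a threefold can be arbitrarily large if the
minimal model is not Gorenstein \cite{H2}. For paracanonical maps a large
irregularity excludes this.

\begin{cor}
Let $X$ be a threefold with $q(X)\geq16$, and let $P$ be general. If $\Phi_P$
is generically finite, its degree is at most $36$.
\end{cor}
\begin{proof}
In \ref{thm3} one has $\dim(B)\leq15$. So $\deg(\Phi_P)$ equals the degree
$\delta$ of the map defined by $\omega_F\otimes P|_F$ on a fibre of dimension at
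most two. We argue as in \cite{Be}. Put $h=h^0(\omega_F\otimes P|_F)$. For a
curve, $h\geq2$ and $\delta(h-1)\leq2g(F)-2\leq2h$. For a surface, $h\geq3$ and
$F$ is of general type. The Miyaoka--Yau inequality on its minimal model gives
$\delta(h-2)\leq9\chi(\mc O_F)\leq9(h+1)$.
\end{proof}

\begin{exa}\label{products}
Let $X=C_1\times\dots\times C_n$, where the curves $C_i$ have simple and
pairwise non-isogenous Jacobians. The fibrations $f_B$ are the projections to
partial products, and $\Phi_P$ is the product of the paracanonical maps of the
factors. These are constant in genus $2$, map onto $\BB P^1$ in genus $3$, and
are birational in higher genus.

If $g(C_1)=3$ and $g(C_i)\geq4$ for $i>1$, then $\Phi_P$ is not birational, and
$\dim(B)\geq3\dim(F)$ for all $B$. So the factor $3$ in \ref{thm1} cannot be
lowered in any dimension.

If $m$ factors have genus $3$ and the others have genus $2$, consider a
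component $\Gamma$ on which all coordinates of $x$ and $y$ differ. It comes from
$f_B$ only for $B=A$, and $\dim(A)=2n+m$. So \ref{pair} is sharp for all
$m\leq n$.
\end{exa}

\begin{exa}\label{sym}
Let $X=C^{(n)}$ be as in \ref{martens}. It has maximal Albanese dimension, no
irregular fibration, and $q(X)=g$. For $g=n+2$ one has
$h^0(\omega_X\otimes P)=n+1$, and $\Phi_P$ is not birational. If $C$ is
hyperelliptic, the canonical map of $X$ factors through the map
$C^{(n)}\to(\BB P^1)^{(n)}$ of degree $2^n$, however large $g$ is. So in
\ref{thm1} and \ref{thm2} one cannot take $P=\mc O_X$.
\end{exa}

\section{The irregularity of the image, and the case of a pencil}\label{image}
We keep the notation of Section \ref{nonbir}, and replace $Y$ and $Z$ by smooth
models. To pass from one component $\Gamma$ to the whole fibre of $\Phi_P$ we
use an averaging argument.

\begin{lem}\label{avg}
Let a finite group $G$ act unitarily on a finite dimensional vector space $E$,
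and let $E'\subset E$ be a subspace orthogonal to the invariants. For some
$\sigma\in G$ the restriction of $\sigma-1$ to $E'$ has rank at least
$\frac12\dim(E')$.
\end{lem}
\begin{proof}
Let $v_1,\dots,v_r$ be an orthonormal basis of $E'$. From
$\sum_\sigma\sigma v_i=0$ one gets
$\sum_\sigma\sum_i\|\sigma v_i-v_i\|^2=2r|G|$. So
$\sum_i\|\sigma v_i-v_i\|^2\geq2r$ for some $\sigma$. This is the sum of the
squares of the singular values of $(\sigma-1)|_{E'}$, and each singular value is
at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For (i), let $Y'$ be a smooth projective model of the Galois closure of $Z$ over
$Y$, with an action of the Galois group $G$. Apply \ref{avg} to
$E=H^0(\Omega^1_{Y'})$ and to the orthogonal complement $E'$ of
$E^G=H^0(\Omega^1_Y)$ in $H^0(\Omega^1_Z)$. One obtains $\sigma\in G$ such that
the forms in $H^0(\Omega^1_Z)$ fixed by $\sigma$ span a space of dimension at
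most $\frac12(q(Y)+q(Z))$.

Let $\Gamma$ be the component whose general point is a pair $(x,y)$ of general
points of the fibres of $X\dashrightarrow Z$ over the images of $\xi$ and of
$\sigma\xi$, for general $\xi\in Y'$. Take $B$ as in \ref{pair} and put
$h=p_B\circ\alb$. Then $h(x)=h(y)$ on $\Gamma$. Fixing $y$ and moving $x$, one
sees that $h$ factors through $Z$. The induced map $Y'\to A/B$ is invariant
under $\sigma$. So the one-forms on $A/B$ give a subspace of $H^0(\Omega^1_Z)$
of dimension $q(X)-\dim(B)$, on which $\sigma$ is the identity. Since
$\dim(B)\leq2\op{a}(X)+m$, the first inequality in (i) follows. The other two
follow from $q(Y)\leq q(Z)\leq q(X)$.

For (ii) and (iii), let $\Gamma$ be the component containing the diagonal, and
take $B$ as in \ref{pair}. A general fibre of $X\dashrightarrow Z$ is then
contained in a fibre $F$ of $f_B$, and it is contracted by the map defined by
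$\omega_F\otimes P|_F$.

In (ii) one has $\dim(B)\leq2\op{a}(X)+1<q(X)$, so $V_B$ is not a point. By
\ref{pair} it is a curve. Hence $f_B$ is the given pencil, and
$h^0(\omega_F\otimes P|_F)=1$. Moreover $t(B)\leq e(B)=\op{a}(X)-1$, and
\ref{pair} gives $\dim(B)\leq2\op{a}(X)-2$. So
$$g(Z)\geq\dim(A/B)\geq q(X)-2\op{a}(X)+2.$$

In (iii) a general fibre of $X\dashrightarrow Z$ dominates $V$. So $V_B$ is a
point, $B=A$, and $q(X)\leq2\op{a}(X)+m$. It remains to note that
$\op{a}(X)+m\leq n$ and $m\geq1$.
\end{proof}

\begin{exa}[The construction is from \cite{CV}, Example 3.1]\label{pencils}
Let $T$ be a product of $n-1$ curves of genus $2$, and let $T'\to T$ be the
\'etale double cover defined by a point $\eta$ of order two in $\Pic^0(T)$. Let
$C$ be a hyperelliptic curve, and let $X$ be the quotient of $T'\times C$ by the
diagonal involution. Then $\op{a}(X)=n-1$, $q(X)=2n-2$, and
$$H^0(X,\omega_X\otimes P)=H^0(T,\omega_T\otimes\eta\otimes P)\otimes
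H^0(C,\omega_C)$$
for $P\in\Pic^0(T)$. For general $P$ the first factor has dimension one. So
$|K_X+P|$ is composite with the rational pencil $X\to\BB P^1$, and $X$ dominates
$\BB P^1\times\alb(X)$. Thus \ref{thm4}, (ii), fails for $q(X)=2\op{a}(X)$, and
the bound in (iii) cannot be lowered below $2n-2$. We do not know what happens
in the remaining cases $q(X)=2\op{a}(X)+1$ and $q(X)=2n-1$.
\end{exa}

\end{document}
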